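\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\qmd}{\texttt{QMD}}
\newcommand{\Runif}{R^{\mathrm{unif}}}
\DeclareMathOperator*{\argmin}{argmin}

\title{Market Making with Little Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online market making, a maker repeatedly quotes a bid and an ask to a taker with a private valuation, sees whether a trade took place, and clears the position at a market price revealed afterwards. For valuations with $L$-Lipschitz distribution functions, \citet{mm} placed the minimax regret after $T$ rounds between $\Omega(T^{2/3})$, for $L\ge8$, and $O(LT^{2/3})$. We determine it up to universal constants for all $T\ge1$ and $L\ge1$. In both the adversarial and the i.i.d.\ setting, it is
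\[
\min\bigl\{T,\;T^{2/3}\ln^{1/3}(eL)\bigr\}.
\]
We also find the cost of not knowing $L$. There is none if smoothness holds conditionally on the past. If only the marginals are smooth, the best exponent of the logarithm rises from $1/3$ to $1/2$. Finally, for i.i.d.\ sequences in which valuations are independent of market prices, we describe the whole transition from $\ln T$ to $T^{2/3}$ as $L$ grows from $1$.
\end{abstract}

\noindent\textbf{Keywords:} market making, online learning, minimax regret, smoothed adversary, noisy binary search.

\section{Introduction}

A market maker earns money by standing ready to buy slightly below, and sell slightly above, the price at which a position can be closed. The main danger is adverse selection: the traders who accept a quote may know where the price is going \citep{gm}. When many traders have nearly the same valuation, a tiny change of quote can replace a profitable clientele with an unprofitable one. The maker has to find such quotes from little information, since valuations are never disclosed.

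\citet{mm} formulated this task as an online learning problem. They showed that it is unlearnable in general, and that the regret is of order $T^{2/3}$ once the density of the valuations is bounded by a constant $L$. But $L$ need not be small. If a fixed share of the takers lies within one tick of some price, then $L$ is at least of the order of the number of ticks. Their guarantee, $(2L+100)T^{2/3}$, is vacuous from $L\approx T^{1/3}$ on. Tuning their grid to a known $L$ gives $L^{1/3}T^{2/3}$, which is vacuous from $L\approx T$ on. Their lower bound does not grow with $L$. We close this gap and find that learning is possible until $L$ is exponential in $T$.

\subsection{Related works}

\paragraph{Online market making.}
We use the model of \citet{mm}, together with their reduction to a bidding problem and a pricing problem \citep[for which see][]{fpa,kl}. They also observed that a narrow spread buys more information at a higher price, an effect that our lower bounds must handle. Later papers change the model. \citet{mr} and \citet{vsm} reveal the valuation when no trade occurs, and obtain $\widetilde O(\sqrt T)$ regret for i.i.d.\ valuations. \citet{mrs} add inventory constraints, and \citet{persistent} study persistent orders. We know of no improvement of the dependence on $L$ in the original model.

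\paragraph{Threshold queries.}
Locating an $\e$-approximate median among $n$ points takes order $\ln n/\e^2$ threshold queries \citep{kk}. Running $1/\e$ such searches estimates a whole distribution function \citep{mn}. \citet{ogkg} proved a tight bound for the latter task and extended it to adversarial sequences. Their work is the closest to ours in technique. From it we take the idea of querying a random quantile of a weight vector and bounding the unqueried values by monotonicity. The same count of $1/\e$ searches guides our main lower bound. In their problem, however, queries earn no reward and the resolution $n$ is given. Logarithmic dependence on a density bound also appears in the i.i.d.\ estimation results of \citet{clm}.

\paragraph{Smoothness and adaptation.}
Under full feedback, regret against smoothed adversaries can depend logarithmically on the density bound \citep{hrs}. In continuum-armed bandits, adapting to an unknown smoothness exponent has a polynomial cost \citep{lc,hadiji}. Our algorithm uses expert-dependent learning rates with correction terms, as in multi-scale online learning \citep{bdhn,clw}. It also replaces $\ln N$ by $\ln(N/K)$, for $N$ experts and $K$ actions, through the choice of regularizer. \citet{kale} and \citet{eecc} achieved this in other problems with Tsallis-type regularizers.

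\subsection{Our contributions}

Throughout, $\Lambda:=\ln(eL)$ and $\delta:=\min\{L-1,1\}$. Table~\ref{tab:results} covers the three Lipschitz settings of \citet{mm}.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|c}
\toprule
Setting & Previous upper & Previous lower ($L\ge8$) & Minimax regret\\
\midrule
(adv+lip) & $LT^{2/3}$ & $T^{2/3}$ & $\min\{T,\,T^{2/3}\Lambda^{1/3}\}$\\
(iid+lip) & $LT^{2/3}$ & $T^{2/3}$ & $\min\{T,\,T^{2/3}\Lambda^{1/3}\}$\\
(iid+lip+iv) & $T^{2/3}$ & $T^{2/3}$ & $\ln(eT)+\min\{\delta T,\,\delta^{1/3}T^{2/3}\}$\\
\bottomrule
\end{tabular}
\caption{The last column is tight up to universal constants for all $T\ge1$ and $L\ge1$.}
\label{tab:results}
\end{table}

\begin{enumerate}
\item We give an algorithm with one parameter $K$ whose regret is $O(\sqrt{KT\Lambda}+T/K)$ for all $L$ simultaneously (Theorem~\ref{t:upper}). This yields $O(T^{2/3}\Lambda^{1/3})$ if $L$ is known and $O(T^{2/3}\Lambda^{1/2})$ if it is not.
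\item We prove one lower bound which shows that both rates are optimal (Theorem~\ref{t:lower}).
\item If smoothness holds conditionally on the past, as it does for independent sequences, we attain $O(T^{2/3}\Lambda^{1/3})$ without knowing $L$ (Theorem~\ref{t:adaptive}).
\item For i.i.d.\ uninformed takers we find the minimax regret for every $L$ (Theorem~\ref{t:iv}). In particular, the $T^{2/3}$ lower bound holds for each fixed $L>1$ and fails at $L=1$.
\end{enumerate}

\section{Setting}

Market prices and valuations form a $[0,1]^2$-valued process $(M_t,V_t)_{t\in[T]}$, independent of the maker's random seed. The horizon $T$ is known. In round $t$, the maker quotes a pair $(B_t,A_t)$ in $\cU:=\{(b,a)\in[0,1]^2:b\le a\}$. The maker then observes $\I\{V_t\le B_t\}$, $\I\{V_t>A_t\}$ and $M_t$, and earns $U_t(B_t,A_t)$, where
\[
U_t(b,a):=(M_t-b)\,\I\{V_t\le b\}+(a-M_t)\,\I\{V_t>a\}.
\]
The regret, which never exceeds $2T$, is
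\[
R_T:=\sup_{(b,a)\in\cU}\E\sum_{t=1}^T\bigl(U_t(b,a)-U_t(B_t,A_t)\bigr).
\]
We consider the following assumptions. The first four are those of \citet{mm}.
\begin{itemize}
\item[(adv)] The process is arbitrary.
\item[(iid)] The pairs $(M_t,V_t)$ are i.i.d.
\item[(iv)] For each $t$, the variables $M_t$ and $V_t$ are independent (the taker is uninformed).
\item[(lip)] For each $t$, the distribution function of $V_t$ is $L$-Lipschitz on $\mathbb R$.
\item[(clip)] For each $t$, the conditional distribution function of $V_t$ given $(M_s,V_s)_{s<t}$ is almost surely $L$-Lipschitz on $\mathbb R$.
\end{itemize}
Necessarily $L\ge1$, and $L=1$ forces each $V_t$ to be uniform. Note that (iid+lip) implies (clip), which implies (lip).

\section{$T^{2/3}\Lambda^{1/3}$ Upper Bound (adv+lip)}
\label{s:upper}

To approximate the best quote within $1/K$, one needs a grid of about $KL$ prices. A bandit algorithm treats these prices as unrelated, and so pays polynomially in $L$. We exploit the fact that, in each round, the taker's answer is monotone in the price.

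\paragraph{The one-sided problem.}
In round $t$, a number $m_t\in[0,1]$ and a nondecreasing function $w_t\colon[0,1]\to\{0,1\}$ are hidden. The learner posts $X_t\in[0,1]$, observes $m_t$ and $w_t(X_t)$, and earns $g_t(X_t)$, where
\[
g_t(x):=(m_t-x)\,w_t(x).
\]
The one-sided regret is $\sup_x\E\sum_t(g_t(x)-g_t(X_t))$. Bidding $x$ is the case $m_t=M_t$ and $w_t(x)=\I\{V_t\le x\}$. Asking $1-x$ is the case $m_t=1-M_t$ and $w_t(x)=\I\{1-V_t<x\}$.

\paragraph{Combining the two sides.}
The meta-algorithm \texttt{M3} of \citet{mm} runs one learner on each side. If they propose the bid $b$ and the ask $a$, it quotes $(\min\{b,a\},\max\{b,a\})$. The feedback compares $V_t$ with both prices, so each learner gets the observation it expects. Checking the three possible positions of $V_t$ shows that the maker earns the sum of the two learners' rewards plus $(b-a)^+$. Hence $R_T$ is at most the sum of the two one-sided regrets. All our upper bounds use this reduction.

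\paragraph{Sampling quantiles.}
Our learner keeps weights on an ordered list of experts and posts a random one of $K+1$ quantiles of these weights. Each expert is credited with the most optimistic reward suggested by the two quantiles around it. In this section the experts are single prices. We allow intervals for use in Section~\ref{s:adaptive}.

The weights are updated by mirror descent with the negative Bose--Einstein entropy
\[
\psi(y):=y\ln(Ky)-\frac{1+Ky}{K}\ln(1+Ky),\qquad
\psi'(y)=-\ln\Bigl(1+\frac1{Ky}\Bigr),\qquad
\psi''(y)=\frac1{y(1+Ky)}.
\]
Its Bregman divergence is $d_\psi(u,y):=\int_y^u(u-z)\psi''(z)\,dz$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textbf{Algorithm 1:} \qmd{} (Quantile Mirror Descent)

\smallskip
\textbf{Input:} integers $T,K\ge1$; intervals $I_i=[x_i^-,x_i^+]\subseteq[0,1]$ for $i\in[N]$, possibly single points, with $x_i^+\le x_{i+1}^-$; a positive probability vector $\pi$ on $[N]$.

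\smallskip
\textbf{Initialization:} let $p_1:=\pi$ and $D(p,q):=\sum_i d_\psi(p(i),q(i))/\eta_i$, where
\[
\lambda_i:=\max\Bigl\{1,\ln\Bigl(1+\frac1{K\pi_i}\Bigr)\Bigr\},\qquad
\beta_i:=\min\Bigl\{1,3\sqrt{K\lambda_i/T}\Bigr\},\qquad
\eta_i:=\frac{\beta_i}{9K}.
\]
\textbf{For} $t=1,2,\dots$
\begin{enumerate}
\item For $k=0,\dots,K$, let $i_k:=\min\{i\in[N]:\sum_{j\le i}p_t(j)\ge k/K\}$. Let $n_j:=|\{k:i_k=j\}|$.
\item Draw $k\in\{0,\dots,K\}$ and a sign $\sigma_t$ uniformly and independently. Set $J_t:=i_k$ and post $X_t:=x_{J_t}^{\sigma_t}$.
\item For each $i$, let $i^-:=\max\{i_k:i_k\le i\}$ and $i^+:=\min\{i_k:i_k\ge i\}$. Let $\xi$ be the sign $+$ if $m_t\ge x^-_{i^-}$, and $-$ otherwise. Define
\[
\bar g_t(i):=(m_t-x^-_{i^-})\,w_t\bigl(x^{\xi}_{i^\xi}\bigr),\qquad
\ell_t(i):=\frac{1-\bar g_t(i)}2,
\]
\[
\hat\ell_t(i):=\frac{2(K+1)}{n_{i^\xi}}\,\ell_t(i)\,\I\{(J_t,\sigma_t)=(i^\xi,\xi)\}.
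\]
\item Let $p_{t+1}:=\argmin_p\,\{\langle p,\hat\ell_t+\beta\rangle+D(p,p_t)\}$, over probability vectors $p$.
\end{enumerate}
\end{minipage}}
\medskip

The weights stay positive because $\psi'(0^+)=-\infty$. Thus $i_0=1$ and $i_K=N$, and $i^\pm$ are well defined. The indicator in $\hat\ell_t(i)$ vanishes unless the required value of $w_t$ was observed.

For $d=0,\dots,T$, let $\cG_d$ be the set of multiples of $1/(K2^d)$ in $[0,1]$. We write $\qmd(K)$ for Algorithm~1 run on the points of $\cG_T$, with $\pi$ proportional to $\sum_{d=0}^T2^{-d-1}\mathrm{Unif}(\cG_d)$. We do not try to optimize running time. If $L$ is known, the levels $d\le\lceil\log_2L\rceil$ suffice, and these contain $O(KL)$ points.

\begin{theorem}\label{t:upper}
Let $T,K\ge1$ and run \texttt{M3} with $\qmd(K)$ on both sides. For every $L\ge1$ and every process satisfying \textup{(adv+lip)},
\[
R_T\le72\sqrt{KT\Lambda}+12\,T/K .
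\]
Under \textup{(iid+iv)}, the same bound holds with $\Lambda$ replaced by $1$. In particular:
\begin{enumerate}
\item the choice $K=\lceil\frac12(T/\Lambda)^{1/3}\rceil$ gives $R_T\le80\,T^{2/3}\Lambda^{1/3}$;
\item the choice $K=\lceil T^{1/3}\rceil$ gives $R_T\le114\,T^{2/3}\Lambda^{1/2}$ for all $L$ at once.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
The experts strictly between two consecutive quantiles have total weight at most $1/K$, and $w_t$ jumps at most once. Optimism therefore costs $O(1/K)$ per round. The estimate for an expert of weight $y$ has second moment $O(K/(1+Ky))$, and $\psi''$ is chosen to cancel this denominator. The resulting regret against expert $i$ is $O(\sqrt{KT\lambda_i}+T/K)$. Here $\lambda_i$ involves $\ln(1/(K\pi_i))$, whereas exponential weights would give $\ln(1/\pi_i)$ and hence a superfluous $\ln T$. Finally, some expert with $\lambda_i=O(\Lambda)$ is within $2/K$ of the optimum per round. Appendix~\ref{a:upper} contains the full proof.
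\end{proof}

\section{$T^{2/3}\Lambda^{1/3}$ Lower Bound (iid+lip)}
\label{s:lower}

The usual $T^{2/3}$ lower bounds hide a spike of height about $\Delta$ in one of about $1/\Delta$ blocks of width $\Delta$. Making the spike $L$ times narrower does not make it harder to find. A narrow spike requires a cluster of takers, and the cluster gives the block away. We therefore put a cluster in \emph{every} block, at an independent random position. In just one cluster, the takers from whom it is profitable to buy tend to have lower valuations than the others. To test a block, the maker must first locate its cluster, and this requires about $\ln L$ units of information.

Two features of market making need care. First, the maker asks two threshold questions per round, and a narrow spread can yield information of order $\Delta$ instead of $\Delta^2$. Second, for moderate $L$ the maker can afford to visit every possible position of a cluster, so we must control the effort spent there and not just the first visit.

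\begin{theorem}\label{t:lower}
Let $T\ge1$ and $L\ge1$, and fix a possibly randomized algorithm, which may depend on both. Let $R^L$ be its worst-case regret under \textup{(iid+lip)} with constant $L$. Let $\Runif$ be its worst-case regret under \textup{(adv+lip)} with constant $1$. With $\rho:=\min\{R^L,\Runif\}$ and $1/0:=\infty$,
\[
R^L\ge2^{-26}\,T\min\bigl\{1,\sqrt{\Lambda/\rho}\bigr\}.
\]
In particular, $R^L\ge2^{-26}\min\{T,\,T^{2/3}\Lambda^{1/3}\}$.
\end{theorem}

\begin{proof}[Proof sketch]
We assign to each quote inside a block an \emph{effort}, equal to $\Delta^2$ if the ask is high and to $\Delta$ if it is low. Up to constants, effort bounds the information gained. When there is no spike, effort is also at most a constant times $\Delta$ times the regret. The spikeless instances are $L$-Lipschitz and their mixture has uniform marginals, so their average regret is at most $\rho$. Some block thus receives expected effort $O(\Delta^2\rho)$. If this is a small multiple of $\Lambda$, Fano's inequality shows that its cluster probably receives almost no effort. A spike placed there goes unnoticed and costs $\Omega(\Delta T)$. Appendix~\ref{a:lower} contains the full proof.
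\end{proof}

Theorems~\ref{t:upper} and~\ref{t:lower} give the first two rows of Table~\ref{tab:results}. They also give the cost of not knowing $L$ under (adv+lip). For $K\le\lceil T^{1/3}\rceil$, our algorithm has $\Runif=O(T/K)$. Every algorithm with this guarantee has $R^L=\Omega(\min\{T,\sqrt{KT\Lambda}\})$, which matches the first term in Theorem~\ref{t:upper}. In particular, an algorithm that is rate-optimal at $L=1$ must suffer $\Omega(\min\{T,T^{2/3}\Lambda^{1/2}\})$ at every $L$.

\section{Adapting to an Unknown Lipschitz Constant (adv+clip)}
\label{s:adaptive}

The obstruction to adaptation comes from a process whose marginals are smooth although each of its trajectories is clustered. Assumption (clip) excludes such processes, and the obstruction then disappears.

\begin{theorem}\label{t:adaptive}
For each $T\ge1$ there is one algorithm such that, for every $L\ge1$ and every process satisfying \textup{(adv+clip)},
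\[
R_T\le1000\,T^{2/3}\Lambda^{1/3}.
\]
\end{theorem}

\begin{proof}[Proof sketch]
We run \qmd{} with experts that are intervals covering $[0,1]$. It then competes with every real price, at an extra cost governed by how often the valuation falls in the sampled interval. Since the posted endpoint is random, the learner can estimate this cost without bias. When the estimate grows too large, we restart with much finer intervals and half as many quantiles. Under (clip), a restart is unlikely once the intervals are shorter than $1/(KL)$. Appendix~\ref{a:adaptive} contains the full proof.
\end{proof}

\section{From $\ln T$ to $T^{2/3}$ (iid+lip+iv)}

For i.i.d.\ uninformed takers, the bounds of \citet{mm} already match when $L\ge8$. The next result covers every $L$. As in (lip), only the valuations are required to be smooth.

\begin{theorem}\label{t:iv}
For all $T\ge1$ and $L\ge1$, the minimax regret under \textup{(iid+lip+iv)} is within universal constant factors of
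\[
\ln(eT)+\min\{\delta T,\;\delta^{1/3}T^{2/3}\},\qquad\text{where }\delta=\min\{L-1,1\}.
\]
\end{theorem}

\begin{proof}[Proof sketch]
The logarithm is the cost of learning the mean market price. The expected reward of a bid is within $\delta$ of a parabola. The best bid therefore lies in a window of width $O(\sqrt\delta)$, on which the reward rises with slope $O(\sqrt\delta)$. A bandit algorithm on $K$ points of this window has regret $O(\sqrt{KT}+\delta T/K)$. Conversely, a plateau with $K$ possible spikes of height $\Omega(\delta/K)$ fits in the window. Appendix~\ref{a:iv} contains the full proof.
\end{proof}

\section{Conclusions and Future Directions}

We determined how the minimax regret of market making depends jointly on the horizon and the Lipschitz constant. Our bounds concern expected regret against a fixed pair, and it remains to find the sharp high-probability rates. It would also be interesting to know how the regret depends on $L$ for informed takers under the order-book feedback of \citet{mr}.

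\appendix

\section{Notation}

We write $\cF_t$ for the $\sigma$-algebra generated by the market prices, the valuations and the maker's random draws in rounds $1,\dots,t$. The $i$-th coordinate vector is $e_i$. A \emph{transcript} consists of the maker's seed and the feedback received. The lower bounds use the chain rule and the data processing inequality for the Kullback--Leibler divergence, along with the following standard inequalities, valid for any event $E$:
\begin{gather}
\KL(P\|Q)\le\sum_z\frac{(P(z)-Q(z))^2}{Q(z)}\quad\text{(and likewise for densities)},\label{e:chi}\\
|P(E)-Q(E)|\le\sqrt{\KL(P\|Q)/2}\quad\text{(Pinsker)},\label{e:pinsker}\\
P(E)\ln\bigl(1/Q(E)\bigr)\le\KL(P\|Q)+\ln2\quad\text{(Fano)}.\label{e:fano}
\end{gather}

\section{Proof of Theorem~\ref{t:upper}}
\label{a:upper}

We begin with a guarantee for Algorithm~1 that requires no smoothness. Identify signs with $\pm1$ and define
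\[
\phi_t(x):=x+w_t(x),\qquad Z_t:=2\sigma_t\,\phi_t(X_t).
\]
The function $\phi_t$ is nondecreasing with values in $[0,2]$. The variable $Z_t$ is observed by the learner, and $|Z_t|\le4$. Let $\E_t$ denote expectation given $\cF_{t-1}$ and $(m_t,w_t)$. Then
\begin{equation}\label{e:Z}
\E_tZ_t=\frac1{K+1}\sum_{k=0}^K\bigl(\phi_t(x^+_{i_k})-\phi_t(x^-_{i_k})\bigr).
\end{equation}

\begin{lemma}\label{l:qmd}
For every stopping time $\tau\le T$, every $i\in[N]$ and every $x\in I_i$, Algorithm~1 satisfies
\[
\E\sum_{t\le\tau}\bigl(g_t(x)-g_t(X_t)\bigr)\le18\sqrt{KT\lambda_i}+\frac{4T}K+\E\sum_{t\le\tau}Z_t .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: optimism.} We have $x^-_{i^-}\le x\le x^+_{i^+}$. Since $w_t$ is nonnegative and nondecreasing, the choice of $\xi$ gives
\begin{equation}\label{e:opt}
g_t(x)\le(m_t-x^-_{i^-})\,w_t(x)\le\bar g_t(i).
\end{equation}

\emph{Step 2: the cost of optimism.} For any $y,y',z$ in an interval $[l,r]\subseteq[0,1]$,
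\begin{equation}\label{e:osc}
\bigl|(m_t-y)w_t(y')-g_t(z)\bigr|\le|y-z|+|w_t(y')-w_t(z)|\le\phi_t(r)-\phi_t(l).
\end{equation}
Let
\[
Y_k:=\tfrac12\bigl(g_t(x^-_{i_k})+g_t(x^+_{i_k})\bigr)+\phi_t(x^+_{i_k})-\phi_t(x^-_{i_k}),
\]
so that $\E_t[g_t(X_t)+Z_t]=\frac1{K+1}\sum_{k=0}^KY_k$. For $u\in(0,1]$, let $j(u):=\min\{j:\sum_{j'\le j}p_t(j')\ge u\}$. If $u$ is uniform, then $j(u)$ has law $p_t$.

If $(k-1)/K<u\le k/K$, then $i_{k-1}\le j(u)^-\le j(u)^+\le i_k$. Apply \eqref{e:osc} on $[x^-_{i_{k-1}},x^+_{i_k}]$, with $z$ equal to each endpoint of $I_{i_k}$ in turn, and average. This gives
\[
\bar g_t(j(u))\le Y_k+\phi_t(x^-_{i_k})-\phi_t(x^-_{i_{k-1}}).
\]
Integrating over $u$ and telescoping, we obtain $K\langle p_t,\bar g_t\rangle\le\sum_{k=1}^KY_k+2$. Also $\langle p_t,\bar g_t\rangle\le1\le Y_0+2$. Adding the two inequalities and dividing by $K+1$ yields $\langle p_t,\bar g_t\rangle\le\E_t[g_t(X_t)+Z_t]+4/K$. Together with \eqref{e:opt},
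\begin{equation}\label{e:bias}
\E_t\bigl[g_t(x)-g_t(X_t)-Z_t\bigr]\le2\langle p_t-e_i,\ell_t\rangle+4/K .
\end{equation}
Since $\{t\le\tau\}\in\cF_{t-1}$, it remains to show that
\begin{equation}\label{e:goal}
\E\sum_{t\le\tau}\langle p_t-e_i,\ell_t\rangle\le9\sqrt{KT\lambda_i}.
\end{equation}
The losses $\ell_t(j)$ lie in $[0,1]$, so \eqref{e:goal} is trivial if $\beta_i=1$. Assume from now on that $\beta_i<1$.

\emph{Step 3: variance.} Fix $j\in[N]$ and let $\xi$ be its sign in round $t$. The pair $(j^\xi,\xi)$ is drawn with probability $n_{j^\xi}/(2(K+1))$, so $\E_t\hat\ell_t(j)=\ell_t(j)$.

A half-open interval of length $p_t(j)$ contains at least $\lfloor Kp_t(j)\rfloor$ multiples of $1/K$. Hence $n_j\ge\lfloor Kp_t(j)\rfloor$, and $j^\pm=j$ whenever this number is positive. In all cases,
\[
n_{j^\xi}\ge\max\{1,\lfloor Kp_t(j)\rfloor\}\ge\bigl(1+Kp_t(j)\bigr)/3 .
\]
Let $c_t:=\hat\ell_t+\beta$. Since $\beta_j\le1$, we have $\E_t[c_t(j)^2]\le2(K+1)/n_{j^\xi}+3$, and therefore
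\begin{equation}\label{e:var}
\bigl(1+Kp_t(j)\bigr)\,\E_t[c_t(j)^2]\le9(K+1)\le18K .
\end{equation}

\emph{Step 4: mirror descent.} The first-order condition for $p_{t+1}$ and the three-point identity for Bregman divergences give
\[
\langle p_t-e_i,c_t\rangle\le D(e_i,p_t)-D(e_i,p_{t+1})+\bigl[\langle p_t-p_{t+1},c_t\rangle-D(p_{t+1},p_t)\bigr].
\]
For $c\ge0$ and $\eta,y,y'>0$, we claim that
\[
(y-y')c-d_\psi(y',y)/\eta\le\tfrac12\eta\,y(1+Ky)\,c^2 .
\]
If $y'\ge y$, the left side is nonpositive. If $y'<y$, then $d_\psi(y',y)\ge\frac12\psi''(y)(y-y')^2$ because $\psi''$ is decreasing, and the claim follows by maximizing over $y-y'$.

By the claim and \eqref{e:var}, the bracket has $\E_t$-expectation at most $9K\sum_j\eta_jp_t(j)=\langle p_t,\beta\rangle$. On the left side, $\E_t\langle p_t-e_i,c_t\rangle=\langle p_t-e_i,\ell_t\rangle+\langle p_t,\beta\rangle-\beta_i$. The terms $\langle p_t,\beta\rangle$ cancel, and summing over $t\le\tau$ gives
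\[
\E\sum_{t\le\tau}\langle p_t-e_i,\ell_t\rangle\le D(e_i,\pi)+\beta_iT .
\]
Now $d_\psi(1,\pi_i)\le\psi'(1)-\psi'(\pi_i)\le\lambda_i$, and $d_\psi(0,\pi_j)=\int_0^{\pi_j}z\psi''(z)\,dz\le\pi_j$. Since $\beta_i<1$, we have $3\sqrt{K/T}<1$. Thus every $j$ has $\beta_j\ge3\sqrt{K/T}$, that is, $1/\eta_j\le3\sqrt{KT}$. Consequently,
\[
D(e_i,\pi)+\beta_iT\le\frac{\lambda_i}{\eta_i}+3\sqrt{KT}+\beta_iT=6\sqrt{KT\lambda_i}+3\sqrt{KT},
\]
which proves \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Consider either side. The experts are points, so $\E_tZ_t=0$ by \eqref{e:Z}. Since $|\cG_d|\le K2^{d+1}$, each point of $\cG_d$ has prior weight at least $4^{-d-1}/K$, and so it has $\lambda_i\le2(d+1)$.

Assume (lip) and let $d:=\lceil\log_2L\rceil$, so that $d+1\le2\Lambda$. If $d>T$, the claimed bound exceeds $2T$ and there is nothing to prove. Otherwise, round any $x\in[0,1]$ up to $x'\in\cG_d$. By \eqref{e:osc},
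\[
\E[g_t(x)-g_t(x')]\le\E[\phi_t(x')-\phi_t(x)]\le\frac{1+L}{K2^d}\le\frac2K .
\]
Lemma~\ref{l:qmd}, applied to $x'$ with $\lambda_i\le4\Lambda$, bounds the one-sided regret by $36\sqrt{KT\Lambda}+6T/K$. Adding the two sides gives the claim.

Under (iid+iv), we round as in \citet{mm}. Here $\E g_t(x)=(\mu-x)W(x)$, where $\mu:=\E m_t$ and $W(x):=\E w_t(x)$ is nondecreasing. If $x\le\mu$, rounding $x$ up to $\cG_0$ loses at most $1/K$. If $x>\mu$, then $\E g_t(x)\le0\le\E g_t(0)$. Lemma~\ref{l:qmd} with $\lambda_i\le2$ gives the claim.

For item~1, let $y:=(T/\Lambda)^{1/3}$. If $y\le40$, then $R_T\le2T\le80T/y$. Otherwise $y/2\le K\le0.525\,y$, and $R_T\le(72\sqrt{0.525}+24)\,T/y\le80T/y$. Item~2 follows from $T^{1/3}\le K\le2T^{1/3}$.
\end{proof}

\section{Proof of Theorem~\ref{t:lower}}
\label{a:lower}

The second assertion follows from the first because $\rho\le R^L$. For the first, we may assume $\rho\le2^{-15}T$, since otherwise $R^L\ge\rho$ suffices.

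\paragraph{Parameters.}
Let $n:=\lfloor L\rfloor$ if $L\ge256$, and $n:=1$ otherwise. Let $\lambda:=\max\{1,\ln n\}$, so that $\Lambda\le7\lambda$. Let $\Delta$ be the largest integer power of $2$ not exceeding $\min\{2^{-6},2^{-13}\sqrt{\lambda/\rho}\}$, and set
\[
K:=\frac1{8\Delta},\qquad\e:=\frac\Delta{128},\qquad\alpha:=2^{-14}.
\]
Either $\Delta=2^{-6}$ or $\Delta\ge2^{-14}\sqrt{\lambda/\rho}$. In both cases,
\begin{equation}\label{e:par}
\Delta^2\rho\le2^{-26}\lambda,\qquad\alpha/\Delta^2\le T/2,\qquad\Delta\ge2^{-14}\min\bigl\{1,\sqrt{\lambda/\rho}\bigr\}.
\end{equation}

\paragraph{The instances.}
Split $H:=(1/8,1/4]$ into $K$ \emph{blocks} $H_j=(c_j,c_j+\Delta]$. Split each block into $n$ \emph{cells} $S_{j,1},\dots,S_{j,n}$ of equal length, open on the left and closed on the right.

Market prices take values in $\{0,1\}$. A law of $(M,V)$ is then given by the densities $f^1,f^0$ of the measures $\Pb[M=1,V\in\cdot\,]$ and $\Pb[M=0,V\in\cdot\,]$. For $\theta\in[n]^K$, let
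\[
q(v):=\min\{2v,1\}\,\I\{v>\sqrt{2\e}\},\qquad h_j:=\tfrac12\bigl(n\,\I_{S_{j,\theta_j}}-\I_{H_j}\bigr),
\]
and define the law $\nu_\theta$ by
\[
f^1:=q+\sum_{j=1}^Kc_jh_j,\qquad f^0:=1-q+\sum_{j=1}^K(1-c_j)h_j .
\]
On $H$ we have $q(v)=2v\in[1/4,1/2]$, and $c_j\in[1/8,1/4]$. Hence both functions are nonnegative, and both are at least $n/16$ on each cell $S_{j,\theta_j}$. Each $h_j$ integrates to zero, so $\nu_\theta$ is a probability measure.

The \emph{spiked} law $\nu_{\theta,j}$ differs from $\nu_\theta$ only on $S_{j,\theta_j}$. On the left half of this cell, move density $n/16$ from $f^0$ to $f^1$. On the right half, move density $n/16$ from $f^1$ to $f^0$.

Under both laws, $V$ has density $1+\sum_jh_j\le n\le L$, and each block has mass $\Delta$. Moreover, $h_j$ averages to zero over $\theta_j$. So if we draw $\theta$ uniformly and then sample i.i.d.\ from $\nu_\theta$, every $V_t$ is uniform. We call this process the \emph{mixture}.

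\paragraph{Utilities.}
For any law of $(M,V)$, let $G(x):=\E[(M-x)\I\{V\le x\}]$. The expected utility of $(b,a)$ is
\[
\bar u(b,a)=G(b)+\bigl(G(a)+a-\E M\bigr),
\]
and the second term vanishes at $a=1$. Under $\nu_\theta$, integration gives $\E M=3/4-2\e$ and
\[
G(x)=-\min\{x^2,2\e\}-\bigl((x-\tfrac12)^+\bigr)^2+\sum_j(c_j-x)\int_0^xh_j .
\]
The last sum vanishes outside $H$. On $H$, its absolute value is at most $\Delta^2/2\le\e$. Thus $G\le0$ everywhere and $-3\e\le G\le-\e$ on $H$. The ask term $G(a)+a-\E M$ equals $-(1-a)^2$ for $a>1/2$, and is at most $-1/8$ for $a\le1/2$. Therefore, under $\nu_\theta$,
\begin{equation}\label{e:null}
\bar u(0,1)=0\qquad\text{and}\qquad\bar u(b,a)\le-\e\,\I\{b\in H\}-\tfrac18\,\I\{a\le\tfrac12\}.
\end{equation}

Passing to $\nu_{\theta,j}$ leaves $\E M$ unchanged and adds to $G$ a tent supported on $S_{j,\theta_j}$, of height $\frac n{16}\cdot\frac\Delta{2n}=4\e$. Hence, under $\nu_{\theta,j}$,
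\begin{equation}\label{e:alt}
\max_{\cU}\bar u\ge\e,\qquad\text{while}\qquad\bar u(b,a)\le0\ \text{ if }\ b,a\notin S_{j,\theta_j}.
\end{equation}

\paragraph{Effort and information.}
For $S\subseteq H$, define the effort that $(b,a)$ spends on $S$, and its total over the game, by
\[
\kappa_S(b,a):=\begin{cases}\Delta^2\,\I\{b\in S\}&\text{if }a>1/2,\\ \Delta\,\bigl(\I\{b\in S\}+\I\{a\in S\}\bigr)&\text{if }a\le1/2,\end{cases}
\qquad C(S):=\sum_{t=1}^T\kappa_S(B_t,A_t).
\]
Both are additive in $S$. By \eqref{e:null}, under every $\nu_\theta$,
\begin{equation}\label{e:effort}
\kappa_H(b,a)\le-128\,\Delta\,\bar u(b,a).
\end{equation}

The feedback of one round takes six values: a market price in $\{0,1\}$, paired with a purchase, a sale or no trade. Let $P_\nu^{b,a}$ be its law under $\nu$. A direct comparison of two cluster positions could lose a factor $\ln n$ when the spread is narrow. We avoid this by comparing with the artificial feedback rule
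\[
Q_{\nu,S}^{b,a}:=\begin{cases}(1-\Delta)P_\nu^{b,a}+\Delta\cdot\mathrm{Unif}&\text{if }a\le1/2\text{ and }\kappa_S(b,a)>0,\\ P_\nu^{b,a}&\text{otherwise,}\end{cases}
\]
where $\mathrm{Unif}$ is uniform on the six values.

\begin{lemma}\label{l:kl}
Let $S$ be a block or a cell. Let $\nu,\nu'$ be two of the laws above, possibly equal. Suppose that they agree outside $\{0,1\}\times S$ and give the same mass to $\{m\}\times S$ for $m=0,1$. Then, for all $(b,a)\in\cU$,
\[
\KL\bigl(P_\nu^{b,a}\,\big\|\,Q_{\nu',S}^{b,a}\bigr)\le512\,\kappa_S(b,a).
\]
\end{lemma}

\begin{proof}
If $\kappa_S(b,a)=0$, then neither quote is in $S$. So $S$ lies inside one of $[0,b]$, $(b,a]$, $(a,1]$, and the two feedback laws coincide. Now let $\kappa_S(b,a)>0$. Since $S$ has mass at most $\Delta$ under both laws, $\|P_\nu^{b,a}-P_{\nu'}^{b,a}\|_1\le2\Delta$.

Suppose $a>1/2$, so that $b\in H$. The two outcomes with a sale have the same probabilities under $\nu$ and $\nu'$. Each of the other four outcomes contains one of the events
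\[
\{M=m,\ V\le\tfrac18\},\qquad\{M=m,\ \tfrac14<V\le\tfrac12\},\qquad m\in\{0,1\}.
\]
The smallest of their probabilities is $1/64-2\e\ge1/128$. By \eqref{e:chi}, the divergence is at most $128(2\Delta)^2=512\Delta^2$.

Suppose $a\le1/2$. Then $\|P_\nu^{b,a}-Q_{\nu',S}^{b,a}\|_1\le4\Delta$, and $Q_{\nu',S}^{b,a}$ gives mass at least $\Delta/6$ to each outcome. By \eqref{e:chi}, the divergence is at most $96\Delta$.
\end{proof}

\paragraph{Step 1: some block receives little effort.}
Let $\Pb$ be the joint law of $\theta$ and the transcript under the mixture, with expectation $\E$. By \eqref{e:null}, the pair $(0,1)$ is optimal under every $\nu_\theta$. The regret on the mixture is therefore the average of the regrets on the laws $\nu_\theta$. It is at most $\Runif$ and at most $R^L$, hence at most $\rho$. By \eqref{e:effort}, $\E\,C(H)\le128\Delta\rho$. Using \eqref{e:par}, we can fix $j$ such that
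\begin{equation}\label{e:block}
\E\,C(H_j)\le128\Delta\rho/K=2^{10}\Delta^2\rho\le\alpha\lambda/4 .
\end{equation}

\paragraph{Step 2: its cluster is probably neglected.}
We show that
\begin{equation}\label{e:cell}
\Pb\bigl[C(S_{j,\theta_j})\le\alpha\bigr]\ge1/2 .
\end{equation}
If $n=1$, this follows from \eqref{e:block} and Markov's inequality. Let $n\ge256$, so that $\lambda=\ln n$. By Markov's inequality,
\[
\Pb\bigl[C(H_j)>\alpha\sqrt n\bigr]\le\frac{\ln n}{4\sqrt n}\le\frac18 .
\]

Define a second joint law $\Qb$ as follows. Draw $\theta$ uniformly, let $\theta'$ be $\theta$ with its $j$-th coordinate set to $1$, and run the algorithm with the feedback rule $Q_{\nu_{\theta'},H_j}$. By the chain rule, Lemma~\ref{l:kl} and \eqref{e:block},
\[
\KL(\Pb\|\Qb)\le512\,\E\,C(H_j)\le(\ln n)/128 .
\]
Let $E:=\{C(S_{j,\theta_j})>\alpha,\ C(H_j)\le\alpha\sqrt n\}$. If $C(H_j)\le\alpha\sqrt n$, then at most $\sqrt n$ cells of $H_j$ receive effort above $\alpha$. Under $\Qb$, the index $\theta_j$ is uniform and independent of the transcript, so $\Qb[E]\le1/\sqrt n$. By \eqref{e:fano},
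\[
\Pb[E]\le\frac{(\ln n)/128+\ln2}{(\ln n)/2}\le\frac1{64}+\frac14 .
\]
Since $1/8+1/64+1/4<1/2$, we obtain \eqref{e:cell}.

\paragraph{Step 3: a spike in that cluster is missed.}
By \eqref{e:cell}, we can fix $\theta$ such that, with $S:=S_{j,\theta_j}$, the event $\{C(S)\le\alpha\}$ has probability at least $1/2$ under $\nu_\theta$.

Truncate the transcript by erasing the feedback of every round $t$ with $\sum_{s\le t}\kappa_S(B_s,A_s)>\alpha$. The quotes of round $t$ are a function of the seed and the earlier feedback. So whether round $t$ is erased is determined by the truncated transcript before $t$. In particular, the truncated transcript determines the event $\{C(S)\le\alpha\}$.

The rounds that are kept spend total effort at most $\alpha$ on $S$. Take as reference the law of the truncated transcript under the rule $Q_{\nu_\theta,S}$. By the chain rule and Lemma~\ref{l:kl}, its laws under $\nu_\theta$ and under $\nu_{\theta,j}$ each have divergence at most $512\alpha=1/32$ from this reference. Applying \eqref{e:pinsker} twice, the event $\{C(S)\le\alpha\}$ has probability at least $1/2-1/8-1/8=1/4$ under $\nu_{\theta,j}$.

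On this event, at most $\alpha/\Delta^2\le T/2$ rounds have a quote in $S$. The gap $\max_{\cU}\bar u-\bar u(B_t,A_t)$ is always nonnegative, and by \eqref{e:alt} it is at least $\e$ in all the other rounds. Hence, by \eqref{e:par} and $\Lambda\le7\lambda$,
\[
R^L\ge\frac14\cdot\frac T2\cdot\e=2^{-10}\Delta T\ge2^{-24}\,T\min\bigl\{1,\sqrt{\lambda/\rho}\bigr\}\ge2^{-26}\,T\min\bigl\{1,\sqrt{\Lambda/\rho}\bigr\}.
\]
This completes the proof.\qed

\section{Proof of Theorem~\ref{t:adaptive}}
\label{a:adaptive}

We run \texttt{M3} with a separate copy of the following learner on each side. Let $\bar s:=\lfloor\frac13\log_2T\rfloor$. For $s=0,\dots,\bar s$, let
\[
K_s:=2^{\bar s-s},\qquad N_s:=K_s\,2^{8^s}.
\]
The learner works in epochs $s=0,1,\dots$ until round $T$. In epoch $s<\bar s$, it starts a fresh copy of Algorithm~1 with parameters $T$ and $K_s$, the $N_s$ intervals $[(i-1)/N_s,\,i/N_s]$, and the uniform prior. The epoch ends as soon as the sum of $Z_t$ over its rounds exceeds $3T/K_s$. In epoch $\bar s$, the learner posts $0$ until the end. Fix a comparator $x\in[0,1]$.

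\paragraph{Regret of one epoch.}
In epoch $s<\bar s$, every expert has $\lambda_i\le2\cdot8^s\le2T/K_s^3$, and $x$ belongs to some expert. The sum of $Z_t$ over the epoch is at most $3T/K_s+4$. Apply Lemma~\ref{l:qmd} conditionally on the history at the start of the epoch. The expected regret against $x$ during the epoch is at most
\[
\bigl(18\sqrt2+4+3\bigr)\,T/K_s+4\le37\,T/K_s .
\]

\paragraph{Number of epochs.}
Let $s_*$ be the least integer $s\ge0$ with $2^{8^s}\ge L$. Then $8^{s_*}\le12\Lambda$. We claim that the one-sided regret is at most $106\,T\,2^{s_*-\bar s}$. This is trivial if $s_*\ge\bar s$, so let $s_*<\bar s$ and write $K:=K_{s_*}$.

The indices $i_k$ of round $t$ are $\cF_{t-1}$-measurable. In epoch $s_*$, \eqref{e:Z} and (clip) therefore give
\[
\E[Z_t\mid\cF_{t-1}]\le(1+L)/N_{s_*}\le2/K .
\]
For epoch $s_*+1$ to begin, the martingale $\sum_t(Z_t-\E[Z_t\mid\cF_{t-1}])$, summed over the rounds of epoch $s_*$, must exceed $T/K$. Its increments have conditional variance at most $16$. By Kolmogorov's maximal inequality, this happens with probability at most $16K^2/T$.

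Later epochs thus contribute at most $2T\cdot16K^2/T\le32T/K$, because $K^3\le T$. The epochs up to $s_*$ contribute at most $\sum_{s\le s_*}37T/K_s\le74T/K$. This proves the claim. Since $2^{\bar s}\ge T^{1/3}/2$, adding the two sides gives
\[
R_T\le424\,(12\Lambda)^{1/3}\,T^{2/3}\le1000\,T^{2/3}\Lambda^{1/3}.
\]
This completes the proof.\qed

\section{Proof of Theorem~\ref{t:iv}}
\label{a:iv}

\paragraph{Upper bound.}
For $L>2$, use the (iid+iv) case of Theorem~\ref{t:upper}. Now let $L=1+\delta\le2$ and consider either side. The expected reward is $G(x)=(\mu-x)W(x)$, where $\mu:=\E m_t$ and $W(x):=\E w_t(x)$. Since $W$ is $(1+\delta)$-Lipschitz with $W(0)=0$ and $W(1)=1$, we have $|W(x)-x|\le\delta$. So $G(x)$ is within $\delta$ of $\mu^2/4-(x-\mu/2)^2$, and any maximizer $x^*$ of $G$ satisfies
\begin{equation}\label{e:parabola}
G(x^*)-G(x)\le2\delta+(x-\mu/2)^2\ \text{ for all }x,\qquad|x^*-\mu/2|\le\sqrt{2\delta}.
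\end{equation}
Moreover, for almost every $x$,
\begin{equation}\label{e:slope}
G'(x)\le(\mu-x)^+(1+\delta)-x+\delta\le|\mu-2x|+2\delta .
\end{equation}

Let $K:=\max\{1,\lceil(\delta^2T)^{1/3}\rceil\}$ and $T_0:=\lceil T/K\rceil$. Let $\hat\mu_t$ be the average of $m_1,\dots,m_t$, with $\hat\mu_0:=1/2$. In rounds $t\le T_0$, post $\hat\mu_{t-1}/2$. Since $\E(\hat\mu_t-\mu)^2\le1/(4t)$, by \eqref{e:parabola} these rounds cost $2\delta T_0+O(\ln(eT))$. If $\delta^2T\le1$, then $T_0=T$ and we are done.

Otherwise, let $\hat\mu:=\hat\mu_{T_0}$. In the remaining rounds, run a bandit algorithm on the $6K+1$ prices $\hat\mu/2+k\sqrt\delta/K$, for integers $|k|\le3K$, clipped to $[0,1]$. Poly INF has expected regret $O(\sqrt{NT})$ against each of $N$ arms with bounded rewards \citep[Theorem~11]{ab}, which here is $O(\sqrt{KT})$. It remains to compare the best arm with $x^*$.
\begin{itemize}
\item If $|\hat\mu-\mu|\le2\sqrt\delta$, then $|x^*-\hat\mu/2|\le3\sqrt\delta$, so some arm lies in $[x^*-\sqrt\delta/K,\,x^*]$. Between this arm and $x^*$ we have $G'\le7\sqrt\delta$ by \eqref{e:parabola} and \eqref{e:slope}. The arm thus loses at most $7\delta/K$ per round.
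\item If $|\hat\mu-\mu|>2\sqrt\delta$, the arm $\hat\mu/2$ loses at most $(\hat\mu-\mu)^2$ per round, by \eqref{e:parabola}.
\end{itemize}
As $T\,\E(\hat\mu-\mu)^2\le K/4$, the total regret is
\[
O\bigl(\ln(eT)+\delta T/K+\sqrt{KT}+K\bigr)=O\bigl(\ln(eT)+\delta^{1/3}T^{2/3}\bigr).
\]

\paragraph{The logarithmic lower bound.}
Draw $\mu$ uniformly from $[0,1]$. Let the $M_t$ be i.i.d.\ Bernoulli with mean $\mu$, and let the $V_t$ be uniform and independent of everything else. Given $\mu$, the pair $(b,a)$ has instantaneous regret $(b-\mu/2)^2+(a-(1+\mu)/2)^2$. Only the market prices carry information about $\mu$, so
\[
\E(2B_t-\mu)^2\ge\E\operatorname{Var}(\mu\mid M_1,\dots,M_{t-1})=\frac1{6(t+1)} .
\]
For some $\mu$, the regret is therefore at least $\sum_{t\le T}1/(24(t+1))=\Omega(\ln(eT))$.

\paragraph{The polynomial lower bound.}
Let $\delta>0$. We use a rescaled form of the plateau-and-tent construction of \citet{mm}. Set $M_t:=1$ and
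\[
K:=\max\{4,\lceil(\delta^2T)^{1/3}\rceil\},\qquad r:=\frac{\sqrt\delta}8,\qquad\e:=\frac{r^2}{4K}=\frac\delta{256K}.
\]
If the valuations have distribution function $F$, the pair $(b,a)$ has expected utility $(1-b)F(b)-(1-a)(1-F(a))$. Define
\[
F_0(x):=\min\Bigl\{(1+\delta)x,\ \frac1{4(1-x)}\Bigr\}\ \text{ for }x\le\tfrac12,\qquad F_0(x):=x\ \text{ for }x>\tfrac12 .
\]
This distribution function is $(1+\delta)$-Lipschitz, and it satisfies $F_0(x)\ge x$ and $(1-x)F_0(x)\le1/4$.

Let $H:=(\frac12-2r,\frac12-r]\subset(\frac14,\frac12)$. For $x\in H$ we have $4(1+\delta)x(1-x)\ge(1+\delta)(1-\delta/4)\ge1$, so $(1-x)F_0(x)=1/4$. On $H$, the density $f_0(x)=1/(4(1-x)^2)$ lies between $4/9$ and $(1+2r)^{-2}\le1-r$.

Split $H$ into $K$ equal blocks $H_j$. Define $f_j$ by adding $r$ to $f_0$ on the left half of $H_j$ and subtracting $r$ on the right half. Then $f_j\in[1/4,1]$ on $H_j$, so its distribution function $F_j$ is $L$-Lipschitz. The difference $F_j-F_0$ is a tent of height $2\e$ on $H_j$. Under $F_j$, the best pair earns at least $1/4+\e$, whereas pairs with $b\notin H_j$ earn at most $1/4$.

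If the regret under $F_0$ exceeds $\e T$, we have a lower bound of $\e T$. Assume it does not. Under $F_0$, a round with $a\le3/4$ has regret at least $1/16$, so the expected number of such rounds is at most $16\e T$.

Consider the divergence of the one-round feedback under $F_0$ from that under $F_j$. It is zero unless a quote lies in $H_j$. If $a>3/4$ and $b\in H_j$, only the probabilities of a purchase and of no trade change. Each changes by at most $2\e$ and is at least $1/4$ under $F_j$, so \eqref{e:chi} gives the bound $32\e^2$. For any pair, data processing and \eqref{e:chi} give the bound $\int_{H_j}(f_0-f_j)^2/f_j\le4r^3/K\le2\e$. Writing $\Pb_j$ for the law of the transcript under $F_j$, the chain rule yields
\[
\sum_{j=1}^K\KL(\Pb_0\|\Pb_j)\le32\e^2T+2\cdot2\e\cdot16\e T=96\,\e^2T .
\]
By \eqref{e:pinsker}, Jensen's inequality and $K^3\ge\delta^2T$,
\[
\frac1K\sum_{j=1}^K\sum_{t=1}^T\Pb_j[B_t\in H_j]\le\frac TK+T\sqrt{\frac{48\,\e^2T}K}\le\frac T2 .
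\]
So the regret under some $F_j$ is at least $\e T/2$. Since $K\le4\max\{1,(\delta^2T)^{1/3}\}$, in both cases the worst-case regret is at least
\[
\e T/2\ge2^{-11}\min\{\delta T,\ \delta^{1/3}T^{2/3}\}.
\]
The larger of the two lower bounds is at least half their sum, which completes the proof.\qed

\end{document}
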